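\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\G{\mathfrak G}
\newcommand\mm{\mathfrak m}
\newcommand\scl{\mathfrak s}
\newcommand\X{\mathcal X}
\newcommand\LL{\mathcal L}
\newcommand\A{\mathcal A}
\newcommand\one{\mathbf 1}
\newcommand\bc{\mathbf c}
\newcommand\bq{\mathbf q}
\newcommand\diag{\operatorname{diag}}

\title{Hard edge limits at every $\beta$ and for every covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all hard edge limits of the $\beta$-Wishart ensemble, for every $\beta>0$ and arbitrary population covariance. A limit exists exactly when the spectrum of the rescaled inverse covariance converges entry by entry and in total mass; the number of spikes may be infinite. Finitely many spikes lead to a finite rank perturbation of the inverse stochastic Bessel operator. We also prove that the interacting diffusion and the partial differential equation which Ram\'irez and Rider attached to $r$ spikes at $\beta=1,2,4$ describe these laws for all $\beta>0$, and that the equation is a sum of $r$ equations which hold separately.
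\end{abstract}

\section{Introduction}

The smallest eigenvalues of a nearly square sample covariance matrix are pressed against the origin, and one would like to know how their law depends on the population. The standard model is $W=\Sigma^{1/2}XX^\dagger\Sigma^{1/2}$, where $\Sigma=\diag(\sigma_1,\dots,\sigma_n)$ and $X$ is an $n\times(n+a)$ matrix of independent unit Gaussians in $\mathbb F=\RR,\mathbb C$ or $\mathbb H$ ($\beta=1,2$ or $4$). At the hard edge, $a$ is fixed and $n\to\infty$.

For $\Sigma=I$ the eigenvalues form the $\beta$-Laguerre ensemble, defined for all $\beta>0$ and $a>-1$. Ram\'irez and Rider \cite{RR1} proved that the ordered eigenvalues of $(nW)^{-1}$ then converge, in finite dimensional distributions, to the almost surely simple eigenvalues of the inverse stochastic Bessel operator on $L^2(\RR_+,\mm)$:
\begin{equation}\label{SBO}
\begin{gathered}
(\G_{\beta,a}f)(u)=\int_0^\infty \scl(u\wedge v)f(v)\,\mm(dv),\\
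\mm(du)=e^{-(a+1)u-\frac{2}{\sqrt\beta}b_u}du,\qquad
\scl(u)=\int_0^u e^{av+\frac{2}{\sqrt\beta}b_v}dv .
\end{gathered}
\end{equation}
Here $b$ is a standard Brownian motion.

In \cite{RR2} the same authors allowed a fixed number $r$ of the $\sigma_i$ to be of order $1/n$, the rest being one. They obtained a limit operator, a diffusion and a PDE. This was done for all $\beta$ when $r=1$, but only for $\beta=1,2,4$ when $r>1$. The restriction comes from the block matrices of Bloemendal and Vir\'ag \cite{BV}, who met it at the soft edge and asked for general $\beta$ models to go with their equations. At $\beta=2$, finitely many hard edge spikes had been treated in \cite{DF}, and covariances bounded away from zero and infinity in \cite{HHN}.

We replace the block matrices by the recursive $\beta$-Wishart model of Forrester \cite{F} and Dubbs, Edelman, Koev and Venkataramana \cite{DEKV}. Throughout,
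$$
\beta>0,\qquad a>-1,\qquad \theta=\beta/2,\qquad m=n+a,
$$
and $\Gamma_\nu$ is the law of $\frac1\beta\chi^2_{\beta\nu}$, the gamma law of shape $\theta\nu$ and mean $\nu$. Starting from the empty list $\lambda^{(0)}$, let $\lambda^{(k)}$ be the ordered eigenvalues of
\begin{equation}\label{rec}
\diag(0,\lambda^{(k-1)})+\sigma_k\,ww^T,\qquad w=(\sqrt{\xi_0},\dots,\sqrt{\xi_{k-1}})^T,
\end{equation}
with fresh independent $\xi_0\sim\Gamma_{m-k+1}$ and $\xi_1,\xi_2,\ldots\sim\Gamma_1$ at each step. The $\beta$-Wishart ensemble is $\lambda=\lambda^{(n)}$. It is distributed as the spectrum of $W$ in the classical cases, and as that of the bidiagonal model of \cite{RR2} when there is one spike.

Local limits of recursions of this kind were taken in the bulk by Najnudel and Vir\'ag \cite{NV}. Closest to the present work, Landon and Stojimirovic \cite{LS} use one to construct the soft edge limit of Gaussian $\beta$-ensembles with finitely many spikes. Our finite rank construction is the hard edge counterpart of theirs. The main work here is to remove all restrictions on $\Sigma$, and to connect the recursion with the diffusion when no matrix Riccati equation is available.

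The rest of the introduction describes (i) the limit laws, (ii) the operators, (iii) the diffusion and PDEs, and (iv) the supercritical regime.

\subsection*{Limit laws}

Let $\X$ be the space of summable sequences $x_1\ge x_2\ge\dots\ge0$ with the $\ell^1$ metric, and put $|x|=\sum x_l$. Finite nonnegative vectors become elements of $\X$ after sorting and padding with zeros. For $p\in(0,\infty)^n$, let $Q_a(p)$ be the law on $\X$ of $(1/\lambda_l)_{l\le n}$ when $\sigma_i=1/p_i$. Scaling $p$ scales the sample by the same factor. So every normalization is covered by this notation, and the spectrum of $(nW)^{-1}$ corresponds to $p_i=1/(n\sigma_i)$.

The limits are indexed by the space
$$
\Omega=\{\omega=(\alpha;\gamma):\ \alpha\in\X,\ \gamma\ge0\},\qquad |\omega|=|\alpha|+\gamma,
$$
in which convergence means convergence of each $\alpha_j$ and of $|\omega|$. This is the parameter space of Olshanski and Vershik \cite{OV} in the positive case; see \cite{AN} for its role at general $\beta$. We identify $\X$ with $\{\gamma=0\}$. Finite vectors are dense in $\Omega$, and the sets $\{|\omega|\le C\}$ are compact. For a finite nonnegative vector $y$, set
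$$
\Phi(\omega,y)=\prod_j\Big(e^{\gamma y_j}\prod_l(1+\alpha_ly_j)\Big)^{-\theta}.
$$

\begin{theorem}\label{thm:limit}
For all $\beta>0$ and $a>-1$, the map $p\mapsto Q_a(p)$ extends to a continuous injection of $\Omega$ into the probability laws on $\X$. The law $Q_a(\omega)$ is determined by the identities
\begin{equation}\label{dual}
\EE_{x\sim Q_a(\omega)}\,\Phi(x,y)=\EE_{x\sim Q_a(y)}\,\Phi(\omega,x)
\end{equation}
over all finite positive vectors $y$. For any sequence of finite positive vectors $p^n$, the following are equivalent:
\begin{enumerate}
\item[(a)] $p^n$ converges in $\Omega$, say to $\omega$;
\item[(b)] $Q_a(p^n)$ converges weakly on $\X$;
\item[(c)] the finite dimensional distributions of $Q_a(p^n)$ converge weakly.
\end{enumerate}
The limit is then $Q_a(\omega)$. If $|p^n|\to\infty$, then $x_1\to\infty$ in probability.
\end{theorem}

The setting of \cite[Theorem 2]{RR2}, where $n\sigma_i\to c_i\in(0,\infty]$ for $i\le r$ and $\sigma_i=1$ otherwise, gives
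\begin{equation}\label{omegac}
\omega_{\bc}=(1/c_1,\dots,1/c_r;\,1).
\end{equation}
The choice $\sigma_j=\min(j^2/n,1)$ has about $\sqrt n$ spikes and gives $\alpha_j=j^{-2}$, $\gamma=1$. Note that (b) includes convergence of the trace, and that the right side of \eqref{dual} is a finite dimensional integral.

\subsection*{Operator limits}

\begin{theorem}\label{thm:op}
Let $\omega=(\alpha;\gamma)\in\Omega$ and $a>-1$.

(i) Let $\beta>0$ and suppose $\alpha_j=0$ for $j>r$. Put $\G^0=\gamma\,\G_{\beta,a+r}$. For $k=1,\dots,r$, let $x_l,\varphi_l$ be the nonzero eigenvalues and orthonormal eigenvectors of $\G^{k-1}$. Enlarge the Hilbert space by one dimension and set
$$
\G^k=(\G^{k-1}\oplus0)+\frac1{\xi_0}\,w\otimes w,\qquad
w=\Big(\sum_l\sqrt{\xi_lx_l}\,\varphi_l\Big)\oplus\sqrt{\alpha_k},
$$
with fresh independent $\xi_0\sim\Gamma_{a+r-k+1}$ and $\xi_l\sim\Gamma_1$. Then the spectrum of $\G^r$ has law $Q_a(\omega)$. For general $\alpha$, these spectra converge in law to $Q_a(\omega)$ as $r\to\infty$.

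(ii) Let $\beta=1,2$ or $4$. For every $\omega$, $Q_a(\omega)$ is the law of the spectrum of the integral operator on $\mathbb F$-valued $L^2(\RR_+,\mm)$ with kernel
$$
\gamma\,\scl(u\wedge v)+\sum_j\alpha_j\,B_j(\scl(u))\overline{B_j(\scl(v))}.
$$
Here $\mm,\scl$ are as in \eqref{SBO}, and the $B_j$ are $\mathbb F$-valued Brownian motions with $\EE|B_j(1)|^2=1$, independent of each other and of $b$.
\end{theorem}

So a scalar kernel suffices at the classical $\beta$, whatever the rank. For other $\beta$ our operator is built from eigenvectors, and we do not have its kernel in closed form. Theorems \ref{thm:limit} and \ref{thm:op} are proved in Sections \ref{sec:dual} and \ref{sec:limit}.

\subsection*{Riccati correspondence and PDEs}

For $\bc\in(0,\infty]^r$, let $\Lambda_1<\Lambda_2<\cdots$ be the reciprocals of a sample from $Q_a(\omega_{\bc})$. Write
$$
N(t;\bc)=\#\{l:\Lambda_l\le t\},\qquad F_k(t,\bc)=\PP(N(t;\bc)\le k)=\PP(\Lambda_{k+1}>t).
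$$
The diffusion of \cite{RR2}, started from $\bq_0=\bc$, is
\begin{equation}\label{sde}
dq_i=\frac2{\sqrt\beta}\,q_i\,db_i+\Big(\big(a+\tfrac2\beta\big)q_i-q_i^2-t_s+q_i\sum_{j\ne i}\frac{q_i+q_j}{q_i-q_j}\Big)ds,\qquad t_s=te^{-rs},
\end{equation}
where a particle reaching $-\infty$ returns from $+\infty$. For $\beta<1$ one has to allow for collisions, so we use a weak formulation.

\medskip\noindent
{\bf Riccati processes.} Let $\TT$ be the circle $\RR\cup\{\infty\}$, and let $\LL^{t_s}$ be the generator of \eqref{sde} at time $s$. A Riccati process from $(t,\bc)$ is a continuous process $\bq_s$ of unordered $r$-tuples in $\TT$, with $\bq_0=\bc$, such that
$f(\bq_s)-\int_0^s\LL^{t_u}f(\bq_u)\,du$
is a martingale for every smooth symmetric $f$ on $\TT^r$.
\medskip

Section \ref{sec:ric} checks that $\LL^tf$ is continuous on all of $\TT^r$. By It\^o's formula, any restarted solution of \eqref{sde} is a Riccati process.

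\begin{theorem}\label{thm:ric}
For all $\beta>0$, $a>-1$, $r\ge1$, $t>0$ and $\bc\in(0,\infty]^r$, a Riccati process from $(t,\bc)$ exists. For every such process, the total number of zeros
$Z=\sum_{s>0}\#\{i:q_i(s)=0\}$
has the law of $N(t;\bc)$. That is, $F_k(t,\bc)=\PP(Z\le k)$ for all $k\ge0$.
\end{theorem}

In \cite{RR2} the PDE is deduced from the diffusion. We go in the other direction, starting from a stronger system.

\begin{theorem}\label{thm:pde}
For all $\beta>0$ and $a>-1$, the function $F_k$ is $C^1$ in $t$, and is smooth and symmetric in $(1/c_1,\dots,1/c_r)$. For each $i=1,\dots,r$, with $\partial_i=\partial/\partial c_i$,
\begin{equation}\label{pde}
t\,\partial_tF_k=\tfrac2\beta c_i^2\partial_i^2F_k+\Big(\big(a+\tfrac2\beta\big)c_i-c_i^2-t\Big)\partial_iF_k
+\sum_{j\ne i}\frac{c_i}{c_i-c_j}(c_i\partial_i-c_j\partial_j)F_k .
\end{equation}
Displaying the parameter $a$, and with $F_{-1}=0$, the boundary values are
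$$
F_k^{a}(t,\bc)\big|_{c_r=\infty}=F_k^{a}(t,c_1,\dots,c_{r-1}),\qquad
\lim_{c_r\downarrow0}F_k^{a}(t,\bc)=F_{k-1}^{a+1}(t,c_1,\dots,c_{r-1}).
$$
\end{theorem}

Summing \eqref{pde} over $i$ gives $rt\,\partial_tF_k=\LL^tF_k$, which for $t=e^{-r\mu}$ is the PDE of \cite[Theorem 4]{RR2}. Taking all $c_i=\infty$ in Theorem \ref{thm:ric} gives the following.

\begin{corollary}\label{cor:r}
For every $\beta>0$, the number of zeros of a Riccati process from $(t,\infty,\dots,\infty)$ is distributed as the number of eigenvalues of $\G_{\beta,a}^{-1}$ in $(0,t]$. In particular its law does not depend on $r$.
\end{corollary}

This is the hard edge counterpart of a description of the $\mathrm{Airy}_\beta$ process conjectured by Rider and Valk\'o \cite{RV2}. We make no claim about the soft edge, or about the block ensembles of that paper. Theorems \ref{thm:pde} and \ref{thm:ric} are proved in Sections \ref{sec:pde} and \ref{sec:ric}.

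\subsection*{Supercritical scaling}

Replace $\bc\in(0,\infty)^r$ by $\epsilon\bc$. The sequence $(\epsilon/\Lambda_l)$ then has law $Q_a(1/c_1,\dots,1/c_r;\epsilon)$. By Theorem \ref{thm:limit}, as $\epsilon\to0$ the points $\Lambda_1/\epsilon,\dots,\Lambda_r/\epsilon$ converge jointly to the $r$-dimensional $\beta$-Wishart ensemble with covariance $\bc$. This extends \cite[Corollary 9]{RR2}, which rests on the matrix Dufresne identity \cite{RV1}, to all $\beta$ and to unequal spikes.

\section{The recursion and a duality}\label{sec:dual}

Let $P_\kappa$ be the Jack polynomials with parameter $2/\beta$, and ${}_0F_0$ the associated hypergeometric function of two vector arguments. We use three known facts, in which $p\in(0,\infty)^n$ and $\sigma_i=1/p_i$. First, by \cite{F} or \cite[Theorem 3]{DEKV}, $\lambda$ has density
\begin{equation}\label{dens}
\mathrm{const}_{n,a,\beta}\ \prod_ip_i^{\theta m}\prod_i\lambda_i^{\theta(a+1)-1}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\ {}_0F_0(-\theta\lambda,p),
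\end{equation}
which is symmetric in $p$. Second, by \cite{BF1},
\begin{equation}\label{calo}
\Big(\sum_j\partial_{p_j}^2+\beta\sum_{j<k}\frac{\partial_{p_j}-\partial_{p_k}}{p_j-p_k}\Big){}_0F_0(u,p)=\|u\|_2^2\ {}_0F_0(u,p).
\end{equation}
Third, Macdonald's Laplace transform formula, proved in \cite{BF2} and \cite{BR}, says that under \eqref{dens}
\begin{equation}\label{jack}
\EE P_\kappa(\lambda)=\mu_\kappa(a)P_\kappa(\sigma),\qquad
\mu_\kappa(a)=\prod_{i=1}^n\prod_{j=0}^{\kappa_i-1}\Big(m-i+1+\frac j\theta\Big)>0 .
\end{equation}

\subsection{One step}

Given old points $\lambda_l$, the matrix \eqref{rec} has characteristic polynomial
\begin{equation}\label{M}
z\prod_l(z-\lambda_l)\,\big(1-\sigma_kM(z)\big),\qquad M(z)=\frac{\xi_0}z+\sum_l\frac{\xi_l}{z-\lambda_l}.
\end{equation}
In terms of reciprocals the step makes sense for infinite sequences. For $x\in\X$, $\nu>0$ and a number $p\ge0$, let $K_{\nu,p}(x)$ be the law of the spectrum $x'\in\X$ of
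$$
\diag(0,x)+\xi_0^{-1}w\otimes w,\qquad w=(\sqrt p,\sqrt{\xi_1x_1},\sqrt{\xi_2x_2},\dots),
$$
with independent $\xi_0\sim\Gamma_\nu$ and $\xi_l\sim\Gamma_1$. The rank one determinant formula gives
\begin{equation}\label{det}
\prod_l(1+x_l'y)=\prod_l(1+x_ly)\Big[1+\frac y{\xi_0}\Big(p+\sum_l\frac{\xi_lx_l}{1+x_ly}\Big)\Big].
\end{equation}
At $y=-z$ and $x_l=1/\lambda_l$, the bracket equals $z(M(z)-p)/\xi_0$. Comparing with \eqref{M}, and composing kernels from left to right,
\begin{equation}\label{QK}
Q_a(p_1,\dots,p_n)=Q_{a+1}(p_1,\dots,p_{n-1})\,K_{a+1,p_n}.
\end{equation}
Interlacing and taking traces give
\begin{equation}\label{trace}
x'_{l+1}\le x_l,\qquad |x'|=|x|+\xi_0^{-1}\Big(p+\sum_l\xi_lx_l\Big).
\end{equation}

The law $K_{\nu,p}(x)$ is weakly continuous in $(x,p)$. Indeed, using the same $\xi$'s for two inputs, $\EE\|w-\tilde w\|_2^2\le|p-\tilde p|+\|x-\tilde x\|_1$. The operator is therefore continuous in trace norm, in probability, and Lidskii's inequality passes this to the spectrum.

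Write $T_\nu=K_{\nu,0}$. By symmetry $Q_a(\epsilon,p_1,\dots,p_n)=Q_a(p_1,\dots,p_n,\epsilon)$. Expand both sides by \eqref{QK} and let $\epsilon\to0$. Since $T_\nu$ fixes the zero sequence, we get $Q_a(p)=Q_{a+1}(p)T_{a+1}$. Iterating,
\begin{equation}\label{QR}
Q_a(p)=Q_{a+k}(p)\,R_k,\qquad R_k=T_{a+k}\cdots T_{a+1}.
\end{equation}

\subsection{The duality}

Dualities for the $-\beta/2$ powers of characteristic polynomials go back to Desrosiers \cite{D}; see \cite{F2} for a survey. We derive the one we need from \eqref{QR}.

\begin{proposition}\label{prop:dual}
The identity \eqref{dual} holds when $\omega=p$ is a finite positive vector.
\end{proposition}

\begin{proof}
{\em Step 1: $T_\nu$ is self-dual.} If $\eta\sim\Gamma_1$, then $(1+u)^{-\theta}=\EE e^{-\theta u\eta}$. Applying this to the bracket in \eqref{det}, with an independent $\eta_j$ for each $y_j$,
$$
\EE_{x'\sim T_\nu(x)}\Phi(x',y)=\Phi(x,y)\ \EE\exp\Big(-\frac\theta{\xi_0}\sum_{l,j}\xi_l\eta_j\frac{x_ly_j}{1+x_ly_j}\Big).
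$$
The right side is symmetric in $x$ and $y$, so it also equals $\EE_{y'\sim T_\nu(y)}\Phi(x,y')$.

{\em Step 2: the $T_\nu$ commute.} Fix the dimension $n$. In the variables $\lambda_l=1/x_l$, the kernel $T_\nu$ returns the $n$ zeros of $M$. Their elementary symmetric functions are polynomials in $\lambda$ and in the bounded variables $\xi_l/\sum_{j\ge0}\xi_j$. By exchangeability, $T_\nu$ preserves the space of symmetric polynomials in $\lambda$. On this space $Q_\nu$ and $Q_{\nu-1}=Q_\nu T_\nu$ are invertible and diagonal in the Jack basis, by \eqref{jack}. Hence $T_\nu$ is diagonal as well. The new points lie in $[0,\max\lambda_l]$, so moments determine their law, and $T_\nu T_{\nu'}=T_{\nu'}T_\nu$.

{\em Step 3: $R_k(p/k)\Rightarrow Q_a(p)$.} We have $\mu_\kappa(a+k)/k^{|\kappa|}\to1$. So if $x\sim Q_{a+k}(p)$, then $kx\to p$ in probability. With the $\xi$'s fixed, $T_\nu$ sends $x$ to the spectrum of $A^{1/2}\diag(x)A^{1/2}$, where $A_{lj}=\delta_{lj}+\sqrt{\xi_l\xi_j}/\xi_0$. This map is monotone and homogeneous of degree one. Thus two inputs which agree coordinatewise up to factors $1\pm\epsilon$ still do so after any number of steps. The claim follows from \eqref{QR}.

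By Steps 1 and 2 and homogeneity,
$$
\EE_{x\sim R_k(p/k)}\Phi(x,y)=\EE_{x\sim R_k(y/k)}\Phi(p,x).
$$
Let $k\to\infty$ and apply Step 3 on both sides.
\end{proof}

\section{Limit laws and operator limits}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We first show that $\{Q_a(p):|p|\le C\}$ is tight on $\X$. For $\xi_0\sim\Gamma_\nu$ with $\nu>1/\theta$ we have $\EE\xi_0^{-1}=1/(\nu-1/\theta)$. Induction on $n$ in \eqref{QK} and \eqref{trace} then gives
$$
\EE_{x\sim Q_a(p)}|x|=\frac{|p|}{a+1-1/\theta}\qquad\text{whenever }a+1>1/\theta .
$$
For any $a>-1$ and all large $k$, it follows from \eqref{QR} and interlacing that
$$
\EE_{x\sim Q_a(p)}\sum_{l>k}x_l\ \le\ \EE_{x\sim Q_{a+k}(p)}|x|\ \le\ \frac C{a+k+1-1/\theta}.
$$
Fix one such $k$. The mass $|x|$ is tight under $Q_{a+k}(p)$, and by \eqref{trace} it stays tight through the $k$ steps of $R_k$. Tight mass and uniformly small tails give tightness in $\ell^1$.

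The functions $\Phi(\cdot,y)$ are bounded and continuous on $\Omega$. To see the continuity, write
$$
\log\Phi(\omega,y)=-\theta|\omega||y|+\theta\sum_{l,j}\big(\alpha_ly_j-\log(1+\alpha_ly_j)\big)
$$
and use $\alpha_l\le|\omega|/l$. These functions are closed under products and separate points. Their expectations therefore determine a law on $\X$ \cite[Theorem 3.4.5]{EK}.

If $p^n\to\omega$, Proposition \ref{prop:dual} and bounded convergence show that every limit point of $Q_a(p^n)$ satisfies \eqref{dual}. This defines $Q_a(\omega)$ and proves that (a) implies (b). The family $\{Q_a(\omega):|\omega|\le C\}$ lies in the closure of a tight family, so the same argument proves continuity on $\Omega$.

For injectivity take $y$ with a single entry. Then $Q_a(y)$ is the law of $y/\xi_0$ with $\xi_0\sim\Gamma_{a+1}$, and
\begin{equation}\label{one}
\EE_{x\sim Q_a(\omega)}\Phi(x,y)=\EE\,\Phi(\omega,y/\xi_0)
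=\frac{(\theta y)^{\theta(a+1)}}{\Gamma(\theta(a+1))}\int_0^\infty\Phi(\omega,1/u)\,u^{\theta(a+1)-1}e^{-\theta yu}du .
\end{equation}
By uniqueness of Laplace transforms, $Q_a(\omega)$ determines the entire function $e^{\gamma z}\prod(1+\alpha_lz)$, and hence $\omega$. Letting $y\to\infty$ in \eqref{one} also shows that $x_1>0$ almost surely if $\omega\ne0$.

Suppose $|p^n|\to\infty$. Every subsequence of $p^n/|p^n|$ has a limit point with $|\omega|=1$. Along the corresponding further subsequence, $x_1/|p^n|$ has an almost surely positive limit in law. Thus $x_1\to\infty$ in probability.

Clearly (b) implies (c). If (c) holds, then $|p^n|$ is bounded by the last paragraph. Any two limit points of $p^n$ in $\Omega$ give the same law, so they coincide. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}]
The vector $(1/n,\dots,1/n)$ of length $n$ tends to $(0;1)$. By \cite{RR1} and scaling, $Q_a(0;\gamma)$ is the law of the spectrum of $\gamma\G_{\beta,a}$. Write $\omega\cup p$ for $\omega$ with the number $p\ge0$ inserted in $\alpha$. Continuity of $Q$ and $K$ extends \eqref{QK} to
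\begin{equation}\label{QKlim}
Q_a(\omega\cup p)=Q_{a+1}(\omega)\,K_{a+1,p}.
\end{equation}
In an eigenbasis of $\G^{k-1}$, the passage to $\G^k$ is $K_{a+r-k+1,\alpha_k}$. Using \eqref{QKlim} $r$ times proves (i) for finite $\alpha$. The last assertion of (i) holds because $(\alpha_1,\dots,\alpha_r;\gamma)\to\omega$.

For (ii) we use the Gaussian approximation of Haar vectors, as in \cite{OV}. First let $\gamma>0$ and $\alpha_j=0$ for $j>r$, and take $p_j=\alpha_j+\gamma/n$ for $j\le n$, so that $p\to\omega$. At these $\beta$, \eqref{dens} is the eigenvalue density of $\Sigma^{1/2}W_0\Sigma^{1/2}$, where the positive matrix $W_0$ has the invariant density proportional to $(\det W_0)^{\theta(a+1)-1}e^{-\theta\operatorname{tr}W_0}$. Let $D$ be the diagonal matrix of decreasing eigenvalues of $(nW_0)^{-1}$. Then $Q_a(p)$ is the law of the spectrum of
$$
\gamma D+\sum_{j\le r}\alpha_j\,h_jh_j^\dagger,\qquad h_j=\sqrt n\,D^{1/2}U_j,
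$$
where the $U_j$ are columns of a Haar matrix independent of $D$.

By Theorem \ref{thm:limit}, $D$ converges in law in $\ell^1$ to the spectrum of $\G_{\beta,a}$. The entries of the $\sqrt nU_j$ have second moment one and converge jointly to independent unit Gaussians. So the $h_j$ converge in $\ell^2$, jointly with $D$, to conditionally independent Gaussian vectors with covariance $\G_{\beta,a}$. Given $b$, the functions $B_j\circ\scl$ are such vectors. Finally, the series in (ii) converges almost surely in trace norm, since its trace has conditional mean $|\alpha|\operatorname{tr}\G_{\beta,a}<\infty$. The general case follows by continuity.
\end{proof}

\section{The partial differential equations}\label{sec:pde}

The diffusion \eqref{sde} visits negative values. To use the PDE along its paths we must prove it for spikes of either sign.

\subsection{Signed spikes}

Call $\Lambda\subset\RR\setminus\{0\}$ a configuration if it has finitely many negative points and $\sum1/|\Lambda_l|<\infty$. Configurations converge if the numbers $1/|\Lambda_l|$ converge in $\X$, separately for the positive and the negative points. Let $N(t)$ count the points in $(0,t]$.

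A step with parameters $\nu>0$ and $p\in\RR$ replaces $\Lambda$ by the solutions of $M(z)=p$. Here $M$ is formed from $\Lambda$ as in \eqref{M}, with $\xi_0\sim\Gamma_\nu$. For finite $\Lambda$ and $p\ne0$ this is \eqref{rec} with $\sigma_k=1/p$. For positive $\Lambda$ and $p\ge0$ it is $K_{\nu,p}$.

The function $M$ is nonreal off the real axis and strictly decreasing between its poles. So there is one new point in each bounded gap of $\Lambda\cup\{0\}$, and at most one in each unbounded gap. In particular, if $t\notin\Lambda$,
\begin{equation}\label{count}
N^{\rm new}(t)=N(t)+\one\{M(t)\le p\}.
\end{equation}
A fixed $t$ is almost surely not a new point, because either $t$ is a pole or $M(t)$ has a continuous law.

The step is weakly continuous in $(\Lambda,p)$. Indeed, with $x_l=1/\Lambda_l$, the new points are the zeros of the entire function
$$
(\xi_0-pz)\prod_l(1-x_lz)-z\sum_l\xi_lx_l\prod_{j\ne l}(1-x_jz).
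$$
Attach the $\xi_l$ to the points by sign and rank. This function then depends continuously on $(\Lambda,p)$, locally uniformly in $z$ and in probability. Hurwitz's theorem gives convergence of each ordered reciprocal, and interlacing controls the $\ell^1$ tails.

\subsection{Finite $n$}

Run \eqref{rec} with real nonzero $\sigma_k=1/p_k$. Let $\xi_l^{(k)}$ be the variables of step $k$, and set
$$
d_k=\sigma_k\sum_{l\ge0}\xi_l^{(k)},\qquad
\rho=\sigma_n\sum_{l\ge1}\xi_l^{(n)}\lambda_l^{(n-1)},\qquad D_k=p_k\partial_{p_k}.
$$
Taking the trace of \eqref{rec} and of its square,
\begin{equation}\label{traces}
\sum_l\lambda_l^{(k)}=d_1+\dots+d_k,\qquad
\|\lambda^{(n)}\|_2^2-\|\lambda^{(n-1)}\|_2^2=d_n^2+2\rho .
\end{equation}
All these quantities are functions of the products $\sigma_k\xi_l^{(k)}$. For $p$ in a fixed orthant, the joint law of those products is $\prod_k|p_k|^{\theta m}e^{-\theta p_kd_k}$ times a measure free of $p$. Hence, for any function $Y$ of them with polynomial growth, $\EE Y$ is smooth in $p$ and
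\begin{equation}\label{score}
D_k\,\EE Y=\theta\,\EE[s_kY],\qquad s_k=m-p_kd_k .
\end{equation}

\begin{lemma}\label{lem:rho}
The law of $\lambda^{(n)}$ is symmetric in $p\in(\RR\setminus\{0\})^n$. If the $p_j$ are distinct and $g=g(\lambda^{(n)})$ is bounded and measurable, then
\begin{equation}\label{rho}
\EE[g\rho]=\sum_{j<n}\frac{\EE[g\,(d_j-d_n)]}{p_n-p_j}.
\end{equation}
\end{lemma}

\begin{proof}
First let $p$ be positive and $g$ a symmetric polynomial. Apply the operator in \eqref{calo} to $\prod_kp_k^{-\theta m}\,\EE g$, computing once with \eqref{dens} and once with \eqref{score}. The result is
$$
\EE\big[g\,\|\lambda^{(n)}\|_2^2\big]=\sum_{j\le n}\EE[g\,d_j^2]+2\sum_{j<k\le n}\frac{\EE[g\,(d_j-d_k)]}{p_k-p_j}.
$$
Do the same at level $n-1$ for the function $\EE[g\,|\,\lambda^{(n-1)}]$, which does not involve $p_1,\dots,p_{n-1}$. By the Markov property this gives the same identity, with the same $g$, but with $n-1$ in place of $n$ elsewhere. Subtracting and using \eqref{traces} yields \eqref{rho}.

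By \eqref{M}, a symmetric polynomial in $\lambda^{(k)}$ is a polynomial in $\sigma_k$, $\xi^{(k)}$ and $\lambda^{(k-1)}$. It is invariant under permutations of the pairs $(\xi_l^{(k)},\lambda_l^{(k-1)})$, $l\ge1$. The same is true of $d_k$, and of $\rho$ when $k=n$. Integrating out $\xi^{(k)}$ thus leaves a symmetric polynomial in $\lambda^{(k-1)}$. By induction, $\EE g$, $\EE[gd_j]$ and $\EE[g\rho]$ are polynomials in $\sigma\in\RR^n$.

So the symmetry of $\EE g$, and \eqref{rho} with denominators cleared, extend from positive $\sigma$ to all signs. Finally, $\max|\lambda_l^{(n)}|$ and $|\rho|^{1/2}$ are at most $\sum|d_k|$, which has an exponential moment. The signed measures of $\lambda^{(n)}$ being compared are therefore determined by their symmetric moments.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $h$ be bounded and $F(t,p)=\EE h(N(t))$, where $N$ counts the points of $\lambda^{(n)}$. For $t>0$, nonzero $p_1,\dots,p_n$, and any $i$ such that $p_i$ differs from the other entries,
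\begin{equation}\label{finite}
t\,\partial_tF=\frac1\theta D_i^2F+(tp_i-a)D_iF+\sum_{j\ne i}\frac{p_j}{p_i-p_j}(D_i-D_j)F .
\end{equation}
\end{proposition}

This is a form of Muirhead's system for the confluent hypergeometric function of matrix argument \cite{M}, extended to general $\beta$ by Kaneko \cite{K}. What we need is that it holds for every function of the count, and for all signs.

\begin{proof}
By symmetry and smoothness we may take $i=n$ and all $p_j$ distinct. Condition on the first $n-1$ steps. Write $\lambda_l'=\lambda_l^{(n-1)}$, $\lambda_0'=0$ and $\xi_l=\xi_l^{(n)}$. The vector field
$$
V=\sum_{l=0}^{n-1}(\lambda_l'+d_n-t)\,\xi_l\,\partial_{\xi_l}
$$
satisfies $VM(t)=d_n(M(t)-p_n)$. It is therefore tangent to the hyperplane $\{M(t)=p_n\}$, and by \eqref{count} $h(N(t))$ is constant on each side of that hyperplane.

Let $\varrho\propto\prod\xi_l^{\theta e_l-1}e^{-\theta\xi_l}$ be the density of $\xi$, where $e_0=a+1$ and $e_l=1$ otherwise. The field $\varrho V$ has no flux through the hyperplane, through the faces $\xi_l=0$, or at infinity. Moreover,
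$$
\frac{\operatorname{div}(\varrho V)}{\theta\varrho}
=\sum_l(e_l-\xi_l)(\lambda_l'+d_n-t)+\frac{d_n}\theta
=\sum_{j<n}d_j-p_n\rho+(d_n-t)s_n+\frac{d_n}\theta .
$$
Writing $\langle Y\rangle=\EE[h(N(t))Y]$, the divergence theorem gives
\begin{equation}\label{ibp}
p_n\Big\langle\sum_{j<n}d_j-p_n\rho\Big\rangle+p_n\Big\langle(d_n-t)s_n+\frac{d_n}\theta\Big\rangle=0 .
\end{equation}

By \eqref{score}, $D_jF=\theta\langle s_j\rangle$ and $D_n^2F=\theta^2\langle s_n^2\rangle-\theta\langle p_nd_n\rangle$. By Lemma \ref{lem:rho}, the first term of \eqref{ibp} is
$$
\sum_{j<n}\frac{p_n\langle p_nd_n-p_jd_j\rangle}{p_n-p_j}=-\frac1\theta\sum_{j<n}\frac{p_n}{p_n-p_j}(D_n-D_j)F .
$$
Since $p_nd_n=m-s_n$, the second term is $\theta^{-1}(m-tp_n)D_nF-\theta^{-2}D_n^2F$. Hence
$$
\frac1\theta D_n^2F+(tp_n-m)D_nF+\sum_{j<n}\frac{p_n}{p_n-p_j}(D_n-D_j)F=0 .
$$
To reach \eqref{finite}, use $\frac{p_n}{p_n-p_j}=1+\frac{p_j}{p_n-p_j}$ and $\sum_{j\le n}D_jF=t\partial_tF$. The latter holds because $F$ depends only on $tp$.
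\end{proof}

\subsection{Passing to the limit}

Let $\bc\in(\TT\setminus\{0\})^r$ and $p_i=1/c_i\in\RR$. Start from the spectrum $\Lambda^0$ of $\G_{\beta,a+r}^{-1}$, and perform the steps with parameters $(a+r-k+1,p_k)$ for $k=1,\dots,r$. Let $N(t;\bc)$ be the resulting count. By Theorem \ref{thm:op} this extends the definition in the introduction. By \eqref{QKlim} with $p=0$, $\Lambda^0$ is itself distributed as the outcome of a step. So all levels almost surely avoid any fixed $t$.

\begin{proposition}\label{prop:pde}
Let $h$ be bounded and $F(t,p)=\EE h(N(t;\bc))$. Then $F$ is symmetric in $p$. The function $F$, its $p$-derivatives of all orders, and $\partial_tF$ are continuous on $(0,\infty)\times\RR^r$. For each $i$ we have $t\partial_tF=\LL_iF$, where
\begin{equation}\label{Li}
\LL_i=\frac1\theta D_i^2+(tp_i-a)D_i+\partial_{p_i}+\sum_{j\ne i}\frac{p_j}{p_i-p_j}(D_i-D_j).
\end{equation}
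\end{proposition}

\begin{proof}
Continuity of the steps shows that $F$ is continuous. For nonzero $p_i$, let $F_n(t,p)$ be the function of Proposition \ref{prop:finite} in dimension $n+r$, at the vector $(1/n,\dots,1/n,p_1,\dots,p_r)$. Its first $n$ steps produce $Q_{a+r}(1/n,\dots,1/n)$. So $F_n\to F$ pointwise by Theorem \ref{thm:limit}, and $F$ is symmetric by Lemma \ref{lem:rho}.

In \eqref{finite}, the $n$ entries equal to $1/n$ contribute
$$
\frac1{np_i-1}\Big(nD_i-t\partial_t+\sum_{j\le r}D_j\Big)F_n ,
$$
where we used the scaling relation once more. Away from $p_i=0$, the coefficients of this operator converge locally uniformly, with all derivatives, to those of $\partial_{p_i}$. Thus $t\partial_tF=\LL_iF$ in the sense of distributions on the set where the $p_j$ are distinct and nonzero.

For the regularity, let $\Lambda'$ be the configuration before the last step and $N'$ its count. By \eqref{count},
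\begin{equation}\label{last}
F(t,p)=\EE\Big[h(N')+\big(h(N'+1)-h(N')\big)\,\PP\big(M(t)\le p_r\,\big|\,\Lambda'\big)\Big].
\end{equation}
By interlacing, $\Lambda'$ has at least $L$ points in $(0,\Lambda^0_L]$. So the conditional characteristic function of $M(t)$ at $u$ has modulus at most
$$
\big(1+u^2/(\theta B)^2\big)^{-L\theta/2},\qquad B=t+\Lambda_L^0 .
$$
If $L\theta>k\ge1$, Fourier inversion bounds the $k$th derivative of the conditional distribution function by $CB^k$.

The quadratic form of $\G_{\beta,a+r}^{-1}$ is $\int(f')^2/\scl'\,du$ on $L^2(\mm)$, with $a+r$ in place of $a$ in \eqref{SBO}. Apply the min-max principle with a fixed $L$-dimensional subspace of $C_c^\infty(0,1)$. It gives $\Lambda_L^0\le C\exp(C\max_{[0,1]}|b|)$, so $B$ has all moments.

By \eqref{last} and symmetry, every pure derivative $\partial_{p_i}^kF$ is now bounded, locally uniformly in $t$. Interior regularity for the elliptic operators $\sum_i\partial_{p_i}^{2k}$ gives locally uniform bounds on all mixed derivatives. As $F$ is continuous, these derivatives are jointly continuous in $(t,p)$.

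The function $(D_i-D_j)F$ vanishes on $\{p_i=p_j\}$, so $\LL_iF$ extends continuously to all $p$. The identity $F(t_2,p)-F(t_1,p)=\int_{t_1}^{t_2}\LL_iF\,dt/t$ holds for a dense set of $p$, and hence for all $p$.
\end{proof}

It remains to see what happens at $c_i=0$. If $\bc\in\TT^r$ has $\ell$ zero entries, define $N(t;\bc)$ by deleting them and replacing $a$ by $a+\ell$.

\begin{lemma}\label{lem:zero}
Let $t^n\to t>0$ and $\bc^n\to\bc$ in $\TT^r$, where no entry of $\bc^n$ is zero. Suppose that $\ell_+$ of the entries tending to zero are positive and the others negative. Then $N(t^n;\bc^n)\Rightarrow\ell_++N(t;\bc)$.
\end{lemma}

\begin{proof}
By symmetry we may perform last the $\ell$ steps with $c_i^n\to0$. The configuration before these steps converges in law to the one defining $N(t;\bc)$, which almost surely avoids $t$. Given $\epsilon>0$, there are thus $\delta\in(0,t)$ and $C$ such that, with probability at least $1-\epsilon$ for large $n$, it has no point within $\delta$ of $t$ and satisfies $\sum(1+|\Lambda_l|)^{-1}\le C$.

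On this event $\sup_{|z-t|\le\delta/2}|M(z)|$ has bounded conditional mean, while $|p_i^n|\to\infty$. So with conditional probability tending to one, the next step adds $\one\{c_i^n>0\}$ to the count and leaves no point within $\delta/2$ of $t$. By interlacing it increases $\sum(1+|\Lambda_l|)^{-1}$ by at most two. Repeat this for the remaining steps and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
Take $h=\one_{[0,k]}$ in Proposition \ref{prop:pde}. Since $D_i=-c_i\partial_{c_i}$, the operator \eqref{Li} is the one on the right side of \eqref{pde}. The value at $c_r=\infty$ is read from \eqref{omegac}, and the limit as $c_r\downarrow0$ is Lemma \ref{lem:zero}.
\end{proof}

\section{Riccati correspondence}\label{sec:ric}

We prove Theorem \ref{thm:ric}. The generator of $(t_s,\bq_s)$ is $\A=\LL^t-rt\partial_t$, where, with $\mathcal D_i=q_i\partial_{q_i}$,
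\begin{equation}\label{gen}
\LL^t=\sum_i\LL_i=\sum_i\Big(\frac1\theta\mathcal D_i^2+a\mathcal D_i-(q_i^2+t)\partial_{q_i}\Big)+\sum_{i<j}\frac{q_i+q_j}{q_i-q_j}(\mathcal D_i-\mathcal D_j).
\end{equation}

\subsection{Existence and passages through zero}

In the coordinates $q_i=\tan\phi_i$, the vector fields $\partial_{q_i}$, $\mathcal D_i$ and $q_i^2\partial_{q_i}$ are smooth on the circle. The interaction coefficient is $\sin(\phi_i+\phi_j)/\sin(\phi_i-\phi_j)$. For symmetric $f$ its pole is cancelled by the vanishing of $(\mathcal D_i-\mathcal D_j)f$ on the diagonal. So $\LL^tf$ is continuous, and bounded by a multiple of the $C^2$ norm of $f$.

At a maximum of $f$, the $(i,j)$ interaction term is zero if $q_i\ne q_j$. If $q_i=q_j$, it equals $\frac14\sin^2(2\phi_i)(\partial_{\phi_i}-\partial_{\phi_j})^2f\le0$. Thus $\A$ satisfies the positive maximum principle on the compact space $[0,t]\times(\TT^r/S_r)$. It is densely defined and kills constants. By \cite[Theorem 4.5.4]{EK}, its martingale problem has a c\`adl\`ag solution from every starting point.

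For $v$ in the range of $f$, the chain rule gives $|\A(f-v)^2|\le C$ and $|\A(f-v)^4|\le C(f-v)^2$. Hence $\EE(f(\bq_s)-f(\bq_{s'}))^4\le C(s-s')^2$, and the solution is continuous by Kolmogorov's criterion. This proves existence.

Now fix any Riccati process. By approximation and stopping, we may use symmetric test functions which are only locally defined, $C^1$ in time and $C^2$ in space.

\begin{lemma}\label{lem:cross}
Let $\tau$ be a stopping time. The following hold almost surely on $\{\tau<\infty\}$.

(i) The particles at zero at time $\tau$ are strictly negative on some interval $(\tau,\tau+\epsilon)$.

(ii) If no particle is at zero at time $\tau$, then the particles making the next visit to zero all arrive from the positive side.
\end{lemma}

\begin{proof}
(i) After splitting into countably many events, we may fix $\delta\in(0,1)$ such that all nonzero particles are outside $[-3\delta,3\delta]$ at time $\tau$. Stop when some particle enters $\{\delta\le|q|\le2\delta\}$. Consider
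$$
Y_u=\sum_{|q_i|\le\delta}\big(q_i(\tau+u)+t_\tau u\big)^2,\qquad 0\le u\le1 .
$$
Its drift is at most $C(Y_u+u^2)$, for the following reasons. The time derivative combines with the terms $-t\partial_{q_i}$ to leave the factor $t_\tau-t_{\tau+u}=O(u)$. Two particles near zero interact through $2(q_i+q_j)(q_i+q_j+t_\tau u)$. Interaction coefficients with the other particles are bounded by $3$. Finally, $q_i^2\le C(Y_u+u^2)$ for the particles near zero.

So for $u_0\le1$, the stopped process $e^{-Cu}Y_u+C(u_0^3-u^3)$ is a nonnegative supermartingale on $[0,u_0]$. As $Y_0=0$, the maximal inequality gives
$$
\PP\Big(\sup_{u\le u_0}Y_u>u_0^{5/2}\Big)\le C'u_0^{1/2}.
$$
By Borel--Cantelli along $u_0=2^{-k}$, we get $Y_u=o(u^2)$ almost surely. Each of these particles is therefore at $-t_\tau u(1+o(1))$ as $u\downarrow0$.

(ii) Let $\psi\ge0$ be smooth on $\TT\setminus\{0\}$, equal to $\log(1/|q|)$ on $(-\frac12,0)$, and zero outside $(-1,0)$. We claim that $\A\sum_i\psi(q_i)$ is bounded above. For particles of opposite signs the interaction coefficient has modulus at most one. For two negative particles it is $\coth(\frac12\log(q_i/q_j))$, while $q\psi'(q)$ is a bounded Lipschitz function of $\log|q|$. So the interaction terms are bounded. The only unbounded term is $-t\psi'(q)=t/q$ near $0^-$, and it is negative.

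Thus $\sum\psi(q_i(s))-Cs$ is a local supermartingale until the next zero. It is bounded below on bounded time intervals, so almost surely it is also bounded above on them. This keeps the negative particles away from zero.
\end{proof}

\subsection{Counting the zeros}

\begin{proof}[Proof of Theorem \ref{thm:ric}]
Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which a particle is at zero. By Lemma \ref{lem:cross}(i) these times increase strictly while finite. Let $Z_s$ be the number of zeros in $(0,s]$, counted with multiplicity. For bounded $h$ put
$$
H_z(t',\bc')=\EE\,h\big(z+N(t';\bc')\big),\qquad X_s=H_{Z_s}(t_s,\bq_s).
$$

By Proposition \ref{prop:pde}, $\A H_z=0$ wherever no particle is at zero, including at collisions and at infinity. So $X$ is a bounded local martingale on each interval $(\tau_j,\tau_{j+1})$. By Lemma \ref{lem:cross}, the particles at zero at time $\tau_j$ arrive from above and leave downward. By Lemma \ref{lem:zero}, the jump of $Z$ then cancels the drop of $N$, and $X$ is continuous at $\tau_j$. Hence each $X_{s\wedge\tau_j}$ is a bounded martingale.

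The choice $h=\one_{[j,\infty)}$ gives $\PP(\tau_j<\infty)\le\PP(N(t;\bc)\ge j)$, which tends to zero. Thus $Z<\infty$ almost surely, and for every bounded $h$,
\begin{equation}\label{mart}
\EE X_s=\EE\,h(N(t;\bc))\qquad\text{for all }s\ge0 .
\end{equation}

It remains to show that the count still to come vanishes as $s\to\infty$. Put $U(t',\bc')=\PP(N(t';\bc')\ge1)$. Then
\begin{equation}\label{err}
|X_s-h(Z)|\le2\|h\|_\infty\big(\one\{Z_s\ne Z\}+U(t_s,\bq_s)\big).
\end{equation}
Away from the zeros, write $p_i=1/q_i(s)$, $y_i=\max(t_sp_i,0)$ and $S=\sum_iy_i^3$. By \eqref{last} and symmetry, $U$ is nondecreasing in each $p_i$. Raising every $p_i$ to $S^{1/3}/t_s$ and scaling,
\begin{equation}\label{U}
U(t_s,\bq_s)\le Q_a\big(S^{1/3},\dots,S^{1/3};\,t_s\big)\{x_1\ge1\}.
\end{equation}
By Theorem \ref{thm:limit}, the right side tends to zero as $(S,t_s)\to(0,0)$.

We show that $S$ is small at most times. It is a symmetric $C^2$ function of $p$. In the sum of the operators \eqref{Li}, the terms $tp_iD_i$ contribute $3\sum y_i^4$ to $\A S$, and the terms $\partial_{p_i}$ contribute a nonnegative amount. A pair $i<j$ contributes $3\frac{p_i+p_j}{p_i-p_j}(y_i^3-y_j^3)$. This is nonnegative if $p_i,p_j$ have the same sign, and at least $-3S$ otherwise. All other terms are multiples of $S$. So there are constants $c,C>0$ with
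$$
\A S\ge cS^{4/3}-CS,\qquad cS^2\le\frac1\theta\sum_i(D_iS)^2\le CS^2 .
$$

Define a bounded increasing function $g$ by $g(0)=0$ and
$$
g'(v)=v^L(1+v/v_0)^{-L-7/6},
$$
with an integer $L\ge\max(3,2C/c)$. The ratio $vg''(v)/g'(v)$ is at least $L/2$ for $v\le v_0/2$, and at least $-7/6$ for all $v$. Choose $v_0$ so that $c(v_0/2)^{1/3}\ge6C$. Treating the two ranges separately, we find
$$
\A\,g(S)=g'(S)\,\A S+\frac{g''(S)}\theta\sum_i(D_iS)^2\ \ge\ \eta(S),\qquad \eta(v)=\frac c2\,v^{4/3}g'(v).
$$
The function $\eta$ is positive on $(0,\infty)$ and grows like $v^{1/6}$. So it is bounded away from zero on each $[\epsilon,\infty)$.

Optional stopping gives $\EE\int_{\tau_j}^{\tau_{j+1}}\eta(S_s)\,ds\le\sup g$ for each $j$. Almost surely only finitely many $\tau_j$ are finite, so $\int_0^\infty\eta(S_s)\,ds<\infty$. Hence $\{s:S_s>\epsilon\}$ has finite Lebesgue measure for every $\epsilon>0$. By \eqref{err} and \eqref{U},
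$$
\frac1T\int_0^TX_s\,ds\ \longrightarrow\ h(Z)\qquad\text{almost surely as }T\to\infty .
$$
Bounded convergence and \eqref{mart} give $\EE h(Z)=\EE h(N(t;\bc))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} T.~Assiotis and J.~Najnudel. The boundary of the orbital beta process. {\em Mosc. Math. J.} 21 (2021).

\bibitem{BF1} T.~H.~Baker and P.~J.~Forrester. The Calogero--Sutherland model and generalized classical polynomials. {\em Comm. Math. Phys.} 188 (1997).

\bibitem{BF2} T.~H.~Baker and P.~J.~Forrester. Nonsymmetric Jack polynomials and integral kernels. {\em Duke Math. J.} 95 (1998).

\bibitem{BV} A.~Bloemendal and B.~Vir\'ag. Limits of spiked random matrices II. {\em Ann. Probab.} 44 (2016).

\bibitem{BR} D.~Brennecken and M.~R\"osler. The Dunkl--Laplace transform and Macdonald's hypergeometric series. {\em Trans. Amer. Math. Soc.} 376 (2023).

\bibitem{D} P.~Desrosiers. Duality in random matrix ensembles for all $\beta$. {\em Nuclear Phys. B} 817 (2009).

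\bibitem{DF} P.~Desrosiers and P.~J.~Forrester. Asymptotic correlations for Gaussian and Wishart matrices with external source. {\em Int. Math. Res. Not.} (2006).

\bibitem{DEKV} A.~Dubbs, A.~Edelman, P.~Koev and P.~Venkataramana. The beta-Wishart ensemble. {\em J. Math. Phys.} 54 (2013). arXiv:1305.3561.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. {\em Markov Processes: Characterization and Convergence.} Wiley, 1986.

\bibitem{F} P.~J.~Forrester. Probability densities and distributions for spiked and general variance Wishart $\beta$-ensembles. {\em Random Matrices Theory Appl.} 2 (2013). arXiv:1101.2261.

\bibitem{F2} P.~J.~Forrester. Dualities in random matrix theory. arXiv:2501.07144.

\bibitem{HHN} W.~Hachem, A.~Hardy and J.~Najim. Large complex correlated Wishart matrices: fluctuations and asymptotic independence at the edges. {\em Ann. Probab.} 44 (2016).

\bibitem{K} J.~Kaneko. Selberg integrals and hypergeometric functions associated with Jack polynomials. {\em SIAM J. Math. Anal.} 24 (1993).

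\bibitem{LS} B.~Landon and T.~Stojimirovic. Multilevel limits of spiked random matrix corners processes. arXiv:2608.01531.

\bibitem{M} R.~J.~Muirhead. Systems of partial differential equations for hypergeometric functions of matrix argument. {\em Ann. Math. Statist.} 41 (1970).

\bibitem{NV} J.~Najnudel and B.~Vir\'ag. The bead process for beta ensembles. {\em Probab. Theory Related Fields} 179 (2021).

\bibitem{OV} G.~Olshanski and A.~Vershik. Ergodic unitarily invariant measures on the space of infinite Hermitian matrices. {\em Amer. Math. Soc. Transl. Ser. 2} 175 (1996).

\bibitem{RR1} J.~A.~Ram\'irez and B.~Rider. Diffusion at the random matrix hard edge. {\em Comm. Math. Phys.} 288 (2009); erratum, 307 (2011).

\bibitem{RR2} J.~A.~Ram\'irez and B.~Rider. Spiking the random matrix hard edge. {\em Probab. Theory Related Fields} 169 (2017). arXiv:1506.04988.

\bibitem{RV1} B.~Rider and B.~Valk\'o. Matrix Dufresne identities. {\em Int. Math. Res. Not.} (2016). arXiv:1409.1954.

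\bibitem{RV2} B.~Rider and B.~Valk\'o. Solvable families of random block tridiagonal matrices. {\em SIGMA} (2026), 049. arXiv:2412.04579.

\end{thebibliography}

\end{document}
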